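# Fully Dynamic Market Equilibrium Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order methods compute Fisher market equilibria through repeated passes over the data, but a large market may change many times during a single pass. We show that an approximate equilibrium can be maintained under arbitrary arrivals and departures of buyers, at a cost that is only polylogarithmic in the size of the market. The guarantee holds for every buyer and every good after every update. Suppose that budgets are equal and each buyer is interested in at most $r$ goods. For all concave homogeneous utilities, we maintain an $\epsilon$-equilibrium with $\tilde O(r/\epsilon^3)$ amortized demand queries per update. For linear and quasi-linear utilities the amortized update time is $\tilde O(r/\epsilon)$, and for Leontief utilities it is $\tilde O(r/\epsilon^2)$. Unconditional lower bounds on the number of changes to the solution show that the exponents of $\epsilon$ for linear and Leontief utilities are optimal. All algorithms are deterministic and extend to unequal budgets.

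## 1 Introduction

Fisher markets are used to divide goods fairly, to share computing resources and to pace budgets in ad auctions [8]. Gao and Kroer [11] developed first-order methods for these applications under linear, quasi-linear (QL) and Leontief utilities. An iteration of their methods takes nearly linear time in the size of the market. However, users, jobs and ad opportunities come and go constantly, and then even one iteration per change is too expensive. We ask whether equilibrium can be restored after a change without reading the rest of the market.

**Market equilibrium.** Every good has unit supply. Buyer $i$ has a budget $B_i\ge1$ and a utility $u_i$ that depends on a set $J_i$ of at most $r$ goods. Her bundle $x_i$ is supported on $J_i$. We assume that $u_i$ is concave, continuous, nonnegative and homogeneous of degree one (CCNH), with $u_i(\mathbf 1)>0$. Such a function is superadditive and monotone. QL utilities are treated in §4.

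For $\epsilon\in(0,1/2]$, prices $p\ge0$ and an allocation $x\ge0$ form an *$\epsilon$-equilibrium* (cf. [10]) if the following hold.

- *Buyer optimality:* for every $i$, $\langle p,x_i\rangle\le B_i$ and $u_i(x_i)\ge(1-\epsilon)\sup\{u_i(y):\langle p,y\rangle\le B_i\}$.
- *Market clearance:* for every $j$, $\sum_ix_{ij}\le1$, and $\sum_ix_{ij}\ge1-\epsilon$ if $p_j>0$.

With equal budgets, such an allocation is envy-free up to a factor $1-\epsilon$.

**Dynamic markets.** The market is initially empty. An update inserts or deletes a buyer $i$ and has *weight* $B_i$. A change of utility or budget is a deletion followed by an insertion. Updates may be chosen adaptively, and any number of buyers may be interested in the same good. After each update, the algorithm must hold an $\epsilon$-equilibrium of the current market. Time is measured in arithmetic operations and comparisons.

**Earlier work.** Static methods include Proportional Response [3], tâtonnement [6], projected gradient [11] and block-coordinate variants [17]. For linear utilities, fast flow algorithms give high-accuracy solutions [5, 16]. Rerunning any of these methods takes at least linear time per update.

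The closest work on changing markets is by Cheung, Hoefer and Nakhe [7]. They bound an aggregate tracking error of tâtonnement and Proportional Response in perturbed CES markets, where each round updates the whole market. Online equilibrium algorithms [12] allocate irrevocably and have asymptotic guarantees for stochastic arrivals. Im et al. [15] study how often fair shares must be changed.

Dynamic graph orientation algorithms [4, 18] can be viewed as treating linear markets in which all nonzero valuations are equal. They attain polylogarithmic update time by maintaining local optimality conditions, an approach that we follow. For general packing and covering programs under entry updates, fast fully dynamic algorithms are conditionally impossible [2]. To our knowledge, no sublinear update time was known for $\epsilon$-equilibria with general valuations in any of the three classes of [11].

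**Summary of contributions.** For equal budgets, the amortized bounds per update are as follows.

| Utilities | Upper bound | Lower bound |
|---|---|---|
| CCNH | $\tilde O(r/\epsilon^3)$ demand queries (Theorem 1) | both bounds below apply |
| Linear, QL | $\tilde O(r/\epsilon)$ time (Theorems 2, 4) | $\Omega(r/\epsilon)$ prices change, for linear utilities (Theorem 3) |
| Leontief | $\tilde O(r/\epsilon^2)$ time (Theorem 5) | $\tilde\Omega(1/\epsilon^2)$ utilities change, for $r=2$ (Theorem 6) |

For unequal budgets, both the upper and the lower bounds are multiplied by the weight of the update. No bound involves a Hoffman constant or an elasticity parameter. Theorems 1 and 5 do not depend on the numerical values of the utilities at all.

**Notation.** An *edge* is a pair $(i,j)$ with $j\in J_i$, and $I_j=\{i:j\in J_i\}$. A good with no edges has price zero. At all times there are at most $N\ge2$ edges, and the total budget is at most $W$. The total weight of the updates so far, including the current one, is $M$. The symbols $\tilde O$ and $\tilde\Omega$ hide logarithmic factors, which are explicit in the theorems. All proofs are in the Appendix.

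## 2 General homogeneous utilities

A *demand query* to buyer $i$ at positive prices returns an optimal affordable bundle $y$ and its utility. By homogeneity, $\langle p,y\rangle=B_i$.

The main difficulty is that a cheap good may interest many buyers, and a few updates can change its price by a large factor. We therefore make every buyer put a small *deposit* on each of her goods. A good with many interested buyers then has a price that is hard to move.

Let $\eta=\epsilon/12$ and $\theta=\eta^2/(8r)$. Buyer $i$ holds a bundle $x_i$ and a number $\hat u_i\le u_i(x_i)$. The total deposit, unsold amount and price of good $j$ are
$$f_j=\frac\eta r\sum_{i\in I_j}B_i,\qquad s_j=1-\sum_ix_{ij},\qquad p_j=\frac{f_j}{s_j}.$$
Each buyer is awake or asleep. While some buyer $i$ is awake, query her demand $y$ and apply the first rule that fits.

1. *Sell.* If $\langle p,x_i\rangle>(1+\eta)B_i$, multiply $x_i$ and $\hat u_i$ by $1-\theta B_i/\langle p,x_i\rangle$.
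2. *Buy.* If $u_i(y)>(1+\eta)\hat u_i$, add $\theta y$ to $x_i$ and $\theta u_i(y)$ to $\hat u_i$.
3. Otherwise, put her to sleep.

An arriving buyer places her deposits and starts awake with $x_i=0$ and $\hat u_i=0$. She immediately buys once, and we regard this as part of her arrival. All other sales and purchases are called *moves*. A departing buyer releases her bundle and then withdraws her deposits.

Each good stores a reference price $q_j$, initially its first positive price. Whenever $p_j$ leaves $[e^{-\eta}q_j,e^\eta q_j]$, we *reset* $q_j=p_j$ and wake all buyers in $I_j$.

The moves are Frank–Wolfe-type steps, in the spirit of the stateless algorithms of [1]. They increase the following Eisenberg–Gale objective with a logarithmic barrier:
$$\Psi=\sum_iB_i\log\hat u_i+\sum_jf_j\log s_j.$$
Let $T$ be the sum, over all moves, of the budget of the moving buyer.

**Lemma 1.** A move by buyer $i$ keeps $s>0$ and increases $\Psi$ by at least $\theta\eta B_i/2$. Furthermore, $T=O(Mr\eta^{-3}\log(rW/\eta))$.

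**Lemma 2.** The sum of $|I_j|$ over all resets is at most $T+O(Mr/\eta^2)$.

We report the prices $p/(1+5\eta)$ and divide each unsold amount in proportion to the deposits. Thus buyer $i$ receives $x_{ij}+s_j\eta B_i/(rf_j)$ of good $j\in J_i$. Each reported quantity can be read in constant time.

**Theorem 1.** For arbitrary CCNH utilities, this algorithm maintains an $\epsilon$-equilibrium with $O(Mr\epsilon^{-3}\log(rW/\epsilon))$ demand queries in total. It uses $O(r)$ additional amortized time per query.

## 3 Linear utilities

Let $u_i(x_i)=\langle v_i,x_i\rangle$. Assume that all budgets and all $v_{ij}$ with $j\in J_i$ lie in $[1/U,U]$. Put $\Lambda=\log(NU)$, $\eta=\epsilon/3$ and $\lambda=e^\eta$.

As in Proportional Response, buyers place bids and a price is a sum of bids. We use approximate complementary slackness, as in auction algorithms [13, 20], and move money along dynamic trees, as in [14]. The new ingredient is a *sign* for each buyer. She passes on money flowing in one direction and absorbs money flowing in the other. Her sign changes only after she has absorbed $\eta B_i$, which pays for rebuilding her part of the data structure.

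**State.** Buyer $i$ has bids $b_{ij}\ge0$, unplaced money $\mu_i\ge0$, a multiplier $\beta_i>0$ and a sign $\sigma_i\in\{+1,-1\}$. Good $j$ has ownerless money $o_j\ge0$. Between updates, $\mu=0$ and $o=0$. Define
$$p_j=o_j+\sum_ib_{ij},\qquad S_i=\mu_i+\sum_jb_{ij},\qquad \pi_{ij}=\beta_iv_{ij}.$$
Each edge is *open* or *closed*. Independently, it is *live* or *dead*. Its floor and ceiling are given by this table.

| Edge | Floor | Ceiling |
|---|---|---|
| open | $\pi_{ij}/\lambda$ | $\lambda\pi_{ij}$ |
| closed, $\sigma_i=+1$ | $\pi_{ij}$ | $\lambda\pi_{ij}$ |
| closed, $\sigma_i=-1$ | $\pi_{ij}/\lambda$ | $\pi_{ij}$ |

We also keep two forests $F_+$ and $F_-$ on the buyers and goods, with arcs directed toward the roots. The invariants are as follows.

- **(I1)** The price $p_j$ is at least the floor of every edge at $j$ and at most the ceiling of every live edge at $j$. Dead edges have zero bids.
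- **(I2)** $(1-\eta)B_i\le S_i\le B_i$.
- **(I3)** Arcs of $F_\sigma$ lie on live edges of buyers with sign $\sigma$. A *buyer arc* $i\to j$ lies on an open edge with $\sigma p_j\le\sigma\pi_{ij}$. A *good arc* $j\to i$ lies on a closed edge, so $\sigma p_j\ge\sigma\pi_{ij}$.

**Basic operations.** To start a new *epoch* of a buyer, open all her edges and delete all arcs on them. To *kill* an edge, mark it dead and closed, and delete any arc on it.

To *push* an amount $t$ with sign $\sigma$ along a path, add $\sigma t$ to the bids traversed from buyer to good, and subtract $\sigma t$ from the others. If a new arc would close a cycle in $F_\sigma$, push around the cycle until a decreasing bid is zero, and kill that edge. This changes no $p_j$ or $S_i$.

**Routing.** The procedure $\mathrm{Route}(+,s)$ disposes of the unplaced money of a buyer $s$. The procedure $\mathrm{Route}(-,s)$ removes the ownerless money of a good $s$. While this amount is positive, $\mathrm{Route}(\sigma,s)$ finds the root $w$ of $s$ in $F_\sigma$ and performs one of the following steps.

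- **(A)** Suppose $w$ is a buyer of sign $\sigma$. If all her edges are closed, *rescale*: multiply $\beta_w$ by $\lambda^\sigma$ and start a new epoch. Otherwise take an open edge $(w,j)$. If $\sigma=-1$ and $b_{wj}=0$, kill it. Otherwise, if $\sigma p_j\ge\sigma\pi_{wj}$, close it. Otherwise, make it live and add $w\to j$ to $F_\sigma$.

If $w$ is a good, its *stops* are the values $\pi_{iw}$ of the buyer arcs of $F_\sigma$ entering it, together with the ceilings of its live edges (if $\sigma=+1$) or the floors of all its edges (if $\sigma=-1$).

- **(B)** If $p_w$ is not at a stop, push from $s$ to $w$. This moves $p_w$ in direction $\sigma$, at most to the next stop.
- **(C)** If $p_w$ is at the stop of a buyer arc, delete that arc and close its edge.

Otherwise $p_w$ is at the stop given by a floor or ceiling of some edge $(i,w)$. Make this edge live.

- **(D)** If $\sigma_i=\sigma$, close the edge and add $w\to i$ to $F_\sigma$.
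- **(E)** If $\sigma_i=-\sigma$, push from $s$ to $w$ and on to $i$. This moves $S_i$ in direction $-\sigma$, at most to the end of the interval in (I2). If it gets there, *flip* the sign of $i$ and start a new epoch.

The only remaining case is that $w$ is a buyer of sign $-\sigma$. Then $w=s$, and we apply (E) with $i=s$ and an empty path.

In (B) and (E), the amount pushed is deducted from the amount at $s$. It is the largest amount, possibly zero, that respects the stated limit and keeps all bids and the amount at $s$ nonnegative. If a decreasing bid on the path is then zero, we kill one such edge before any flip.

**Updates.** An arriving buyer gets sign $+1$, open dead edges and
$$\beta_i=\min\Big\{1,\ \frac{B_i}{2\|v_i\|_1},\ \min_{j\in J_i:\,p_j>0}\frac{p_j}{v_{ij}}\Big\}.$$
For each $j\in J_i$ of price zero, make the edge live and set $b_{ij}=\pi_{ij}$. Choose $\mu_i$ so that $S_i=(1-\eta)B_i$, and call $\mathrm{Route}(+,i)$.

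When a buyer departs, her bids become ownerless money and her edges are deleted. We then call $\mathrm{Route}(-,j)$ for each $j\in J_i$.

**Lemma 3.** The invariants always hold, and $|\log\beta_i|=O(\Lambda)$.

**Lemma 4.** Let $Z$ count the pairs consisting of an edge and an epoch of its buyer during which the edge exists. The total running time is $O(Z\log N)$.

**Lemma 5.** The sum of $B_i$ over all epochs of all buyers is $O(M\Lambda/\eta)$.

**Theorem 2.** For linear utilities, the prices $p$ and the allocation $x_{ij}=b_{ij}/p_j$ form an $\epsilon$-equilibrium after every update. All priced goods clear exactly, and
$$x_{ij}>0\ \Longrightarrow\ v_{ij}/p_j\ge\lambda^{-2}\max_{k\in J_i}v_{ik}/p_k.\tag{1}$$
The total time is $O(Mr\epsilon^{-1}\Lambda\log N)$. Prices are stored explicitly, and any $x_{ij}$ can be read in $O(\log N)$ amortized time.

**Accuracy of prices.** Property (1) also controls the maximum relative price error, which is the measure used in [11]. The proof adapts the level-set argument for orientations [4, 18].

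**Corollary 1.** For $\delta\in(0,1)$, every price can be kept within a factor $1\pm\delta$ of its exact equilibrium value in total time $O(Mr\delta^{-2}\Lambda^2\log N)$.

**A lower bound.** A single update can force many prices to change.

**Theorem 3.** Let $r\ge2$ and $B\ge1$ be integers, and let $\epsilon$ be sufficiently small. There are a linear market with unit budgets and an extra buyer of budget $B$, all with $|J_i|\le r$, such that any two $\epsilon$-equilibria, one with her and one without, differ in $\Omega(Br/\epsilon)$ prices.

Insert and delete this buyer repeatedly. It follows that Theorem 2 is optimal up to logarithmic factors among algorithms that store prices explicitly.

## 4 Quasi-linear utilities

A QL buyer values the money she keeps, so her utility is $\langle v_i,x_i\rangle+B_i-\langle p,x_i\rangle$. This differs from the convention of [11] by the constant $B_i$.

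We give each buyer one more edge, to a private good called *cash*. Cash has value $1$, unlimited supply, and price fixed at $1$ regardless of the bid on it. It has no stops and disappears with its buyer. The algorithm is otherwise unchanged, and $\beta_i$ plays the role of a pacing multiplier [8].

**Arrivals and departures of goods.** In ad markets the goods change as well. We allow a good $j$ to be inserted or deleted with all its edges, and give this update the weight $\max_iv_{ij}$.

To insert $j$, make its edges open and dead, set $o_j=\max_i\pi_{ij}/\lambda$, and call $\mathrm{Route}(-,j)$. To delete $j$, move each $b_{ij}$ to $\mu_i$, delete the edges, and call $\mathrm{Route}(+,i)$ for each affected buyer. Lemmas 3–5 remain valid, and we prove them in this generality.

**Theorem 4.** Suppose that $|J_i|+1\le\rho B_i$ at all times and that $D$ edges are inserted in total. For QL utilities, under updates of both buyers and goods, the guarantees of Theorem 2 hold with total time
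$$O\big((D+\rho M\epsilon^{-1}\Lambda)\log N\big).$$
In (1), cash counts as a good, and $x_{ij}$ for cash is the bid on it. Taking $\epsilon=\Theta(\delta^2/\Lambda)$ gives the price accuracy of Corollary 1.

## 5 Leontief utilities

Let $u_i(x_i)=\min_{j\in J_i}x_{ij}/a_{ij}$, normalized so that $\max_ja_{ij}=1$. One unit of utility costs $e_i=\langle a_i,p\rangle$. We run a lazy coordinate descent on the dual objective used in [6, 11],
$$\Phi(p)=\sum_jp_j-\sum_iB_i\log e_i.$$

**Tracking demand.** Let $\eta=\epsilon/50$. Buyer $i$ stores an estimate $c_i$ of $e_i$ and recorded prices $q_{ij}$. Good $j$ stores the estimated demand $d_j=\sum_iB_ia_{ij}/c_i$. We split each buyer's tolerance among her goods, as in distributed monitoring [9]. After every price change, apply these rules.

- If $a_{ij}|p_j-q_{ij}|>\eta c_i/r$, set $q_{ij}=p_j$.
- If $|\langle a_i,q_i\rangle-c_i|>\eta c_i$, *refresh* buyer $i$: set $q_{ij}=p_j$ for all $j\in J_i$, set $c_i=e_i$, and update the affected $d_j$.

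These rules ensure that $|e_i-c_i|\le2\eta c_i$.

**Price steps.** Prices start at zero. An up-step multiplies $1+p_j$ by $1+\eta$, and a down-step undoes it. After each update, repeat the following until neither rule applies.

1. If some $d_j>1+7\eta$, take an up-step at $j$.
2. Otherwise, if some $j$ has $p_j>0$ and $d_j<1-7\eta$, take a down-step at $j$.

Before inserting buyer $i$, choose $j$ with $a_{ij}=1$ and take *forced* up-steps until $p_j\ge1$. Then insert and refresh her. We report $p$ and $x_i=B_ia_i/((1+7\eta)c_i)$.

**Theorem 5.** For Leontief utilities, this algorithm explicitly maintains an $\epsilon$-equilibrium in total time $O(Mr\epsilon^{-2}\log(2rW)\log N)$.

**A lower bound.** The extra factor $1/\epsilon$ is necessary. Along a chain of complementary goods, a disturbance can halve in relative size while reaching four times as many buyers.

**Theorem 6.** Let $B\ge1$ be an integer, and let $\epsilon$ be sufficiently small. There are a Leontief market with unit budgets and an extra buyer of budget $B$, all with $|J_i|\le2$, such that any two $\epsilon$-equilibria, one with her and one without, give different utilities to $\Omega\big(B/(\epsilon^2\log(1/\epsilon))\big)$ buyers.

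## 6 Conclusions

For every CCNH Fisher market, approximate equilibrium can be restored at an amortized cost that depends only logarithmically on the size of the market. The optimal exponent of $1/\epsilon$ is one for linear utilities with explicit prices, and two for Leontief utilities with explicit allocations. For general CCNH utilities, our bounds leave a gap between two and three. We also leave open whether similar bounds can hold in the worst case for each update.

# Appendix

Every count below applies to any finite initial segment of the execution. The counts therefore also prove termination.

## A General homogeneous utilities

No good of a sleeping buyer has been reset since she fell asleep, so her prices have changed by factors of at most $e^{2\eta}$. Hence, with $y$ her demand at the current prices,
$$\langle p,x_i\rangle\le(1+\eta)e^{2\eta}B_i,\qquad u_i(y)\le(1+\eta)e^{2\eta}\hat u_i.\tag{2}$$
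Between updates this gives $\sum_jp_j=\sum_i\langle p,x_i\rangle+\sum_jf_j\le2W$. Since $f_j\ge\eta/r$ when $I_j\ne\emptyset$, we obtain
$$s_j\ge\eta/(2rW).\tag{3}$$

### A.1 Proof of Lemma 1

Homogeneity and superadditivity preserve $\hat u_i\le u_i(x_i)$. A move changes $x_i$ by a vector $h$ with $\sum_jp_j|h_j|=\theta B_i$. Put $\xi_j=h_j/s_j=p_jh_j/f_j$. Since $f_j\ge\eta B_i/r$ on $J_i$, we have $|\xi_j|\le\eta/8$, so $s$ stays positive. The barrier term changes by
$$\sum_jf_j\log(1-\xi_j)\ge-\sum_jf_j(\xi_j+\xi_j^2)\ge-\langle p,h\rangle-\theta\eta B_i/8.$$
For a purchase, $\log\hat u_i$ increases by at least $\log(1+\theta(1+\eta))\ge\theta(1+\eta-\theta)$. For a sale, it decreases by at most $\theta/(1+\eta)+\theta^2$. In both cases $\Psi$ increases by at least
$$\theta B_i\Big(\frac\eta{1+\eta}-\theta-\frac\eta8\Big)\ge\frac{\theta\eta B_i}2.$$

The algorithm is invariant under scaling a utility, so assume $u_i(\mathbf 1)=1$. Then every term of $\Psi$ is nonpositive. In particular, a departure cannot decrease $\Psi$.

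Consider an arrival. By (3), the new deposits decrease $\Psi$ by at most $\eta B_i\log(2rW/\eta)$ and leave all prices at most $2W^2$. The first purchase therefore gives $\hat u_i\ge\theta/(2rW^2)$. It decreases the barrier term by at most $2\theta B_i$. Thus the arrival decreases $\Psi$ by $O(B_i\log(rW/\eta))$.

Since $\Psi$ starts at zero and is never positive, $\theta\eta T/2=O(M\log(rW/\eta))$. ∎

### A.2 Proof of Lemma 2

Define the *value* of a change $h$ in $s_j$ as $p_j|h|$, using the price just before the change. A change of value $\nu$ alters $\log s_j$ by at most $2\nu/f_j$. For an increase this follows from $\log(1+t)\le t$, and for a decrease from $\xi_j\le\eta/8$.

Consider the interval from one setting of $q_j$ to the next reset, and let $f$ be the final total deposit. We claim that the absolute deposit changes and the values at $j$ in this interval add up to at least $\eta f/8$.

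Otherwise, $f_j$ stays within $(1\pm\eta/8)f$. Then $\log f_j$ changes by less than $\eta/4$ and $\log s_j$ by less than $\eta/2$, so no reset occurs. This proves the claim.

Since $|I_j|\le rf/\eta$, the quantity in the lemma is at most $8r/\eta^2$ times the sum of all values and absolute deposit changes. Moves contribute $\theta T$ to that sum. Arrivals and departures contribute $O(M)$, by (2). Finally, $8r\theta/\eta^2=1$. ∎

### A.3 Proof of Theorem 1

Each query is followed by a move, an initial purchase, or a buyer falling asleep. Lemmas 1 and 2 therefore bound the number of queries and the remaining work.

The reported allocation clears every priced good. Buyer $i$'s share of the unsold amounts costs at most $\eta B_i$ at prices $p$. By (2), her whole bundle costs at most $(1+5\eta)B_i$, so it is affordable at the reported prices. Her optimal utility at those prices is at most
$$(1+5\eta)(1+\eta)e^{2\eta}\hat u_i\le e^{8\eta}\hat u_i.$$
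Her actual utility is at least $\hat u_i$, and $e^{-8\eta}\ge1-\epsilon$. ∎

## B Linear and QL utilities

### B.1 Proof of Lemma 3

The update rules establish the invariants before routing begins. We check the routing operations in turn.

- *Closing.* An open edge is closed only if $\sigma_ip_j\ge\sigma_i\pi_{ij}$, or if $\sigma_i=-1$ and the edge is killed. Both cases preserve (I1). A killed edge of a buyer with sign $+1$ carries a good arc and is already closed.
- *Making an edge live.* A dead edge becomes live only when $p_j\le\pi_{ij}$, so its ceiling is respected.
- *Adding a good arc.* In (D) we have $p_w=\lambda^\sigma\pi_{iw}$, so the edge carries no buyer arc.
- *Pushing.* Only live edges are used. Prices change only in (B), where they do not pass a stop. A price movement in direction $\sigma$ also preserves the inequalities for buyer arcs of $F_{-\sigma}$. The amounts $S_i$ change only in (E), within (I2).
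- *New epochs.* After a rescale, the new interval from floor to ceiling contains the old one. A flip also only widens these intervals.

For the upper bound on $\beta_i$, (I1) gives $\beta_i\le\lambda p_j/v_{ij}$. This is at most $\lambda NU^2$ in a linear market. In a QL market, the cash edge gives $\beta_i\le\lambda$.

For the lower bound, suppose $\mu_i=0$. If her cash edge is live, then $\beta_i\ge1/\lambda$. Otherwise, $b_{ij}\le p_j\le\lambda\pi_{ij}$ on live edges, so $B_i/2\le\lambda\beta_i\|v_i\|_1$. In both cases $\beta_i\ge1/(4NU^2)$.

We have $\mu=0$ between updates and during all negative routing, which is the only time a multiplier decreases. By (I1), positive prices between updates are also at least $(NU)^{-O(1)}$. Hence so is every initial multiplier. ∎

### B.2 Proof of Lemma 4

Within an epoch, each edge changes from open to closed at most once and receives at most one buyer arc. Hence steps (A) and (C), rescales and flips number $O(Z)$. So do the calls to Route, since each can be charged to the insertion or deletion of an edge.

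Every step (E) finishes a call, kills an edge or causes a flip. We bound the remaining events in the following order.

1. *Kills during negative routing* close an open edge, so there are at most $Z$ of them. Consequently, there are $O(Z)$ negative steps (E).

2. *Positive steps (D).* Suppose that an edge receives a good arc of $F_+$ twice in one epoch. In between it was killed, and then made live while closed. Only a negative step (E) can do that. Thus there are $O(Z)$ positive steps (D). It follows that $F_+$ changes $O(Z)$ times and that $O(Z)$ of its arcs are killed.

3. *The remaining kills* occur on the last edge $(i,w)$ of a positive step (E), where $\sigma_i=-1$. At most $Z$ of them are the first kill of that edge in its epoch. For any other, the edge was made live again by a negative step (D), so it carries the unique arc of $F_-$ leaving $w$. Positive routing adds no arcs to $F_-$. Such a kill therefore occurs at most once per call and root $w$. Within a call, the root changes only when $F_+$ changes, so there are $O(Z)$ such kills.

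4. All kills, and hence all steps (E), now number $O(Z)$. Two *negative steps (D)* on the same edge in one epoch are separated by a kill, so these also number $O(Z)$.

5. A *step (B)* finishes a call, kills an edge, or is followed by (C), (D) or (E). There are thus $O(Z)$ of these as well.

Dynamic trees [19] maintain a rooted forest with real values on its arcs. They support linking, cutting, finding a root, finding the minimum on a path to the root, and adding a constant along such a path, each in $O(\log N)$ amortized time.

In each forest, store $b_{ij}$ on arcs whose bids decrease under a push. On the other arcs store $K-b_{ij}$, where $K$ is a formal infinitely large constant. A push along a path or cycle then takes $O(1)$ tree operations. So does reading or changing a single bid, including the last bid in (E).

Keep the stops of each good in heaps and the open edges of each buyer in a list. Each step, and each edge handled at the start of an epoch, then costs $O(\log N)$. ∎

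### B.3 Proof of Lemma 5

The total amount routed is at most $2M$. Indeed, a buyer update routes at most $B_i$. An update of good $j$ routes at most $\lambda^2\max_iv_{ij}$, by (I1) and $\beta_i\le\lambda$.

Before each flip, $S_i$ has crossed its entire interval, of length $\eta B_i$. Each unit routed is absorbed only once, in (B) or (E). Therefore
$$\sum_{\text{flips}}B_i\le2M/\eta.\tag{4}$$

Let $R$ be the sum of $B_i$ over upward rescales. Define
$$Q_i=B_i\log\beta_i+\sum_jb_{ij}\log(p_j/\pi_{ij}).$$
By (I1) and (I2), $|Q_i-B_i\log\beta_i|\le\eta B_i$. We bound the total upward variation of all the $Q_i$ during their buyers' lifetimes.

View a push as continuous in its amount $t$. Then
$$dQ_i=\sum_j\log(p_j/\pi_{ij})\,db_{ij}+\sum_jb_{ij}\,dp_j/p_j.$$
By (I3), every arc of $F_\sigma$ makes a nonpositive contribution to the first sum. Pushes around cycles therefore increase no $Q_i$. The additional edge in (E) contributes at most $\eta\,dt$. A price change in (B) contributes at most $dt$ over all buyers. Thus pushes cause upward variation at most $2M$. Deletions of goods cause at most $2\eta M$ more.

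An upward rescale increases $Q_i$ by
$$\eta\Big(B_i-\sum_jb_{ij}\Big)\le\eta^2B_i+\eta\mu_i.$$
An update that creates unplaced money performs only positive routing. By Lemma 3, each buyer rescales $O(\Lambda/\eta)$ times during it. The terms $\eta\mu_i$ therefore sum to $O(M\Lambda)$. Altogether, the upward variation is at most $\eta^2R+O(M\Lambda)$.

Now consider a maximal period in which buyer $i$ has sign $+1$. If she rescales $k$ times in it, then $Q_i$ rises by at least $(k-2)\eta B_i$. By (4), the sum of $B_i$ over these periods is $O(M/\eta)$. Hence
$$\eta R\le\eta^2R+O(M\Lambda),$$
so $R=O(M\Lambda/\eta)$.

By Lemma 3, a buyer's downward rescales outnumber her upward ones by at most $O(\Lambda/\eta)$. Every epoch begins with an arrival, a flip or a rescale, which proves the lemma. ∎

### B.4 Proofs of Theorems 2 and 4

Between updates, (I1) gives $v_{ij}/p_j\le\lambda/\beta_i$ on every edge and $v_{ij}/p_j\ge1/(\lambda\beta_i)$ on live edges. This proves (1).

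Buyer $i$ spends at most $B_i$ and has utility at least $(1-\eta)B_i/(\lambda\beta_i)$. Her optimal utility is at most $\lambda B_i/\beta_i$. The ratio is at least $1-3\eta=1-\epsilon$. Goods clear because $o=0$.

Finally, $Z=O(D)+\rho\sum_{\text{epochs}}B_i$ is an upper bound for the count in Lemma 4, so Lemma 5 gives the running time. With buyer updates only, we can take $\rho=r+1$ and $D\le rM$. ∎

### B.5 Proof of Corollary 1

Let $p^*$ and $b^*$ be exact equilibrium prices and bids. For linear and QL markets, $p_j^*\ge\max_iv_{ij}B_i/(\|v_i\|_1+B_i)$ [11]. Thus $\log(\|p^*\|_1/\min_jp_j^*)=O(\Lambda)$, with the minimum over goods that have edges.

Put $\gamma=2\eta$ and $\xi_j=\log(p_j/p_j^*)$, with $\xi=0$ for cash. If $b_{ij}>0$ and $b_{ik}^*>0$, then (1) and exact buyer optimality imply $\xi_j\le\xi_k+\gamma$. Write $p(G)=\sum_{j\in G}p_j$.

First let $G_l=\{j:\xi_j>l\gamma\}$. For $l\ge1$, every buyer who bids on $G_l$ spends her whole equilibrium budget on $G_{l-1}$. Therefore
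$$e^{l\gamma}p^*(G_l)\le p(G_l)\le p^*(G_{l-1}).$$
Next let $G_l=\{j:\xi_j<-l\gamma\}$. Every buyer who buys from $G_l$ at equilibrium bids only on $G_{l-1}$. By (I2),
$$p^*(G_l)\le e^\gamma p(G_{l-1})\le e^{(2-l)\gamma}p^*(G_{l-1}).$$
In either case, iteration shows that $G_l\ne\emptyset$ implies $(l-1)(l-2)\gamma=O(\Lambda)$. Hence $\max_j|\xi_j|=O(\sqrt{\epsilon\Lambda})$. Take $\epsilon$ to be a small constant times $\delta^2/\Lambda$. ∎

### B.6 Proof of Theorem 3

Take $k=\lfloor cB/\epsilon\rfloor$ unit-budget buyers, where $c$ is a small absolute constant. For small $\epsilon$ we have $k\ge100B$. Each buyer has $r-1$ private goods of value $1/(r-1)$ each and values a common good $0$ at $k$. The extra buyer wants only good $0$.

Consider an $\epsilon$-equilibrium of either market. All prices are positive, since optimal utilities must be finite. Put $q=p_0/k$. For a unit-budget buyer, let $\alpha_i=\min_{j\in J_i}p_j/v_{ij}\le q$. She spends at least $1-\epsilon$, and
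$$\sum_jx_{ij}(p_j-\alpha_iv_{ij})\le\epsilon.$$
Let $P_i$ be the total price of her private goods and $y_i$ her spending on good $0$. By market clearance,
$$\alpha_i\le P_i\le\alpha_i+2\epsilon,\qquad y_i(1-\alpha_i/q)\le\epsilon.\tag{5}$$

If $q>2/3$, some buyer has $y_i\ge(1-\epsilon)q-B/k\ge0.6$. By (5), she also spends at least $0.5$ on private goods, which exceeds her budget. Thus $q\le2/3$. Every $y_i$ is then at least $1-\epsilon-P_i\ge1/4$, so $\alpha_i\ge q-4\epsilon$.

The sum of all prices is therefore $2kq+O(\epsilon k)$. It also equals the total budget up to a factor $1+O(\epsilon)$. Let $q$ and $q'$ refer to the markets without and with the extra buyer. For small enough $c$,
$$q'-q\ge B/(2k)-O(\epsilon)>8\epsilon.$$

With the extra buyer, every private price is at least $(q'-4\epsilon)/(r-1)$. Without her, (5) and Markov's inequality show that at least half of the private prices are at most $(q+4\epsilon)/(r-1)$. Hence at least $k(r-1)/2$ prices differ. ∎

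## C Leontief utilities

### C.1 Proof of Theorem 5

A price step has size $\Delta$ with $\eta\le\Delta\le\eta(1+p_j)$. If $e_i\ge1/2$, it changes $e_i$ by at most $\eta(1+e_i)\le3\eta e_i$.

In fact, $e_i\ge1/2$ always holds. It holds on arrival and is preserved by up-steps. Before a down-step, all $d_j\le1+7\eta$. The good with $a_{ij}=1$ then gives $c_i\ge1/(1+7\eta)$. After the step,
$$e_i\ge\frac{(1-3\eta)(1-2\eta)}{1+7\eta}\ge\frac12.$$

*Progress.* Let $D_j=\sum_iB_ia_{ij}/e_i$, so that $\partial_j\Phi=1-D_j$. Let $D_j'$ be its value after a step at $j$, and let $d_j$ be the estimate before the step. Then
$$(1-5\eta)d_j\le D_j'\le d_j/(1-5\eta).$$
By convexity, an unforced up-step decreases $\Phi$ by at least $\Delta(D_j'-1)\ge\eta\Delta d_j$. A down-step decreases it by at least $\Delta(1-D_j')\ge\eta\Delta$. Every unforced step thus decreases $\Phi$ by at least $\eta\Delta\max\{1,d_j\}$.

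*Updates.* An unforced up-step occurs only if $D_j>1$, and $p_jD_j\le W$. Hence all prices stay at most $2W$, and $e_i\le2rW$. It follows that $\Phi\ge-M\log(2rW)$, and that a departure increases $\Phi$ by at most $B_i\log(2rW)$.

The forced steps of an arrival have total size at most $2$. During them $d_j\le2$, since true demands only fall. They increase $\Phi$ by at most $2$, and the new term $-B_i\log e_i$ is nonpositive. Summing over all steps gives
$$\sum\Delta\max\{1,d_j\}=O\big(M\eta^{-1}\log(2rW)\big).\tag{6}$$
In particular, there are $O(M\eta^{-2}\log(2rW))$ steps.

*Work.* For a step at $j$, give each edge $(i,j)$ the credit $a_{ij}\Delta/c_i$. Since $B_i\ge1$, the step issues at most $d_j\Delta$ credit. An edge collects at least $\eta/r$ credit before each application of the first tracking rule to it. A buyer's edges collect at least $\eta$ between consecutive refreshes.

At each good, keep the upper and lower thresholds of the first tracking rule in heaps. Maintain the sums $\langle a_i,q_i\rangle$ and the lists of goods that need a step. The first rule then costs $O(\log N)$, and a refresh costs $O(r\log N)$. The work is $O(r\eta^{-1}\log N)$ per unit of credit, so (6) gives the running time.

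*Accuracy.* Between updates, the reported bundle of buyer $i$ is affordable. Its utility is at least a fraction $(1-2\eta)/(1+7\eta)$ of the optimum $B_i/e_i$. No good is oversold, and at least $(1-7\eta)/(1+7\eta)\ge1-\epsilon$ of every priced good is sold. ∎

### C.2 Proof of Theorem 6

*Construction.* Let $K$ be the largest integer with $\epsilon K2^K\le10^{-5}$. Put $L=K-1$ and $H=2160KB$. There are goods $0,\dots,L$, with supplies $s_0=H/3$ and $s_k=H4^k/2$ for $k\ge1$. A change of units makes all supplies one.

For $k<L$, group $k$ has $n_k=H4^k$ unit-budget buyers. Each needs $1/3$ of good $k$ and $2/3$ of good $k+1$ per unit of utility. Group $L$ has $n_L=H4^L/3$ unit-budget buyers, each needing one unit of good $L$. The extra buyer needs one unit of good $0$.

Fix an $\epsilon$-equilibrium of either market. Let $z_k$ be the average utility of group $k$. Let $\zeta$ be the utility of the extra buyer, or zero if she is absent. The costs of a unit of utility are
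$$e_k=(p_k+2p_{k+1})/3\quad(k<L),\qquad e_L=p_L.$$
Every member of group $k$ has utility in $[(1-\epsilon)/e_k,\,1/e_k]$. The fractions of the goods needed to produce these utilities are
$$\ell_0=z_0+3\zeta/H,\qquad \ell_k=(2z_k+z_{k-1})/3\quad(k\ge1).$$
Since $\ell_k\le1$, we have $z_k\le3/2$ and hence $e_k\ge1/2$.

The buyers interested in good $k$ have total budget at most $4s_k$. Thus $p_k\le5$ and $e_k\le5$. Each buyer spends at most an $\epsilon$ fraction of her budget on amounts she does not need. Together with market clearance, this gives
$$p_k(1-\ell_k)\le\epsilon p_k+4\epsilon\le9\epsilon.\tag{7}$$

*All prices are close to one.* Put $g_k=p_k-1$, $h_k=e_k-1$ and $F=(\sum_k4^kh_k^2)^{1/2}$. The relations $g_k=3h_k-2g_{k+1}$ and $g_L=h_L$ imply
$$2^k|g_k|\le3\sum_{l\ge k}2^l|h_l|\le3\sqrt K\,F.\tag{8}$$
Expanding the definitions gives
$$\sum_ks_kg_k(\ell_k-1)=\sum_kn_k(z_k-1)h_k+g_0\zeta.$$
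On the left, $g_k(\ell_k-1)\ge-9\epsilon|g_k|$. This is clear if $p_k\le1$ and follows from (7) otherwise. On the right, $g_0\zeta\le B$ and
$$(z_k-1)h_k\le-h_k^2/5+2\epsilon|h_k|.$$
Using (8) and $\sum_k4^k|h_k|\le2^KF$, we obtain
$$HF^2/15\le B+16\epsilon H2^K\sqrt K\,F.$$
Hence $F\le\sqrt{15B/H}+240\epsilon2^K\sqrt K$. By (8),
$$|g_k|\le\sqrt{135KB/H}+720\epsilon K2^K\le1/2.$$
Now (7) shows that $1-18\epsilon\le\ell_k\le1$ for all $k$, in both markets.

*Propagation.* Let $\tau_k$ be the value of $z_k$ without the extra buyer minus its value with her. When present, she has utility $\zeta\ge(1-\epsilon)B/p_0\ge B/3$. Comparing the fractions $\ell_k$ in the two markets gives
$$\tau_0\ge B/H-18\epsilon,\qquad |2\tau_k+\tau_{k-1}|\le54\epsilon.$$
Thus $|\tau_k|+54\epsilon\ge(|\tau_{k-1}|+54\epsilon)/2$. By the choice of $K$,
$$|\tau_L|\ge2^{-L}B/H-54\epsilon>4\epsilon.$$
In each market, every member of group $L$ has utility within $2\epsilon$ of the group average. All $n_L$ members therefore have different utilities in the two equilibria. Finally, $K2^K=\Theta(1/\epsilon)$, so
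$$n_L=\Theta(BK4^K)=\Theta\Big(\frac{B}{\epsilon^2\log(1/\epsilon)}\Big).\qquad\blacksquare$$
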